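\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newcommand{\dproblem}[3]{\par\medskip
\begin{tabular}{l p{0.75\textwidth}}
\multicolumn{2}{l}{\textbf{#1}}\\
Input: & #2\\
Problem: & #3
\end{tabular}\par\medskip}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\polyt}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\nqp}{\textnormal{NQP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\expt}{\textnormal{EXPTIME}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\GEN}{\textnormal{GEN}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\pR}{\mathsf{R}}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Run}{Run}

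\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prm}[thm]{Problem}

\title{The subpower membership problem between NP and PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subpower membership problem $\smp(S)$ of a finite algebra $S$ is to decide membership in a subalgebra of $S^n$ given by generators. Steindl found a decidable condition on a finite semigroup that makes this problem \pspace-complete. We prove that for every other finite semigroup it lies in nondeterministic quasi-polynomial time (\nqp), and in \np{} if all subgroups are solvable. So his condition characterizes \pspace-completeness unless $\pspace\subseteq\nqp$. The key step is a quasi-polynomial bound on the ordered Davenport constant of the powers of a finite group.

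For general finite algebras we show that no such classification exists. Every nontrivial problem in \np{} is polynomial-time equivalent to some $\smp(S)$, every $\Sigma^p_j$ and $\Pi^p_j$ has a complete problem of this form, and it is undecidable whether $\smp(S)$ is in \polyt.
\end{abstract}

\maketitle

\section{Introduction}

Given generators of an algebraic structure, one wants to know which elements they produce. Willard posed a version of this question that arises in constraint satisfaction, see \cite{IMMVW}. For a fixed finite algebra $S$ of finite signature, the \emph{subpower membership problem} is the following.
\dproblem{SMP($S$)}{$a_1,\dots,a_k,b\in S^n$}{Does the subalgebra $\gen{a_1,\dots,a_k}$ of $S^n$ contain $b$?}
This problem is always in \expt, and Kozik \cite{Kozik} showed that it can be \expt-complete. Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} proved that for semigroups it is in \pspace. They gave semigroups for which it is in \polyt, \np-complete, and \pspace-complete, and asked whether anything else can happen. Steindl \cite{StPspace} asked whether the \smp{} of any finite algebra is complete for a class other than these four.

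The most general known source of \pspace-hardness for semigroups is due to Steindl \cite[Theorem 1.4]{StPspace}: $\smp(S)$ is \pspace-complete if there are $s,t,e\in S$ such that
\begin{equation}\label{eq:star}
sts=s,\quad se=s,\quad te=t,\quad\text{and $s$ does not generate a group.}
\end{equation}
The finite semigroups without such elements form the class $\mathbf{LDS}$. Its usual definition says that for each idempotent $e$ every regular element of $eSe$ generates a group. (To pass from \eqref{eq:star} to this form, replace $e$ by its idempotent power and $s,t$ by $es,et$.) Membership in \np{} is known for some parts of $\mathbf{LDS}$, among them commutative semigroups \cite{BKMS}, bands \cite{StBands}, combinatorial Rees matrix semigroups \cite{StPspace}, and, by work of Fleischer and Kufleitner \cite{FK}, the monoids in the pseudovariety $\mathbf{DO}$.

Our main result covers all finite semigroups. A function of $n$ is \emph{quasi-polynomial} if it is bounded by $2^{(\log n)^{O(1)}}$, and \nqp{} denotes nondeterministic quasi-polynomial time. Let $\lambda_S(n,k)$ be the least number such that, for all $a_1,\dots,a_k\in S^n$, every element of $\gen{a_1,\dots,a_k}$ is a product of at most that many generators.

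\begin{thm}\label{thm:main}
Let $S$ be a finite semigroup.
\begin{enumerate}
\item If $S\notin\mathbf{LDS}$, then $\lambda_S(2n+2,n+1)\ge 2^n$, and $\smp(S)$ is \pspace-complete.
\item If $S\in\mathbf{LDS}$, then $\lambda_S(n,k)\le k^{|S|}q(n)$ for a quasi-polynomial function $q$, and $\smp(S)$ is in \nqp.
\item If $S\in\mathbf{LDS}$ and all subgroups of $S$ are solvable, then $q$ can be chosen to be a polynomial, and $\smp(S)$ is in \np.
\end{enumerate}
Hence, unless $\pspace\subseteq\nqp$, the problem $\smp(S)$ is \pspace-complete if and only if $S\notin\mathbf{LDS}$.
\end{thm}

The hardness in item (1) is Steindl's theorem. Our contribution lies in items (2) and (3). They answer the question from \cite{BKMS} for a large class of monoids.

\begin{clr}\label{clr:monoids}
Let $M$ be a finite monoid with solvable subgroups that is not completely regular. Then $\smp(M)$ is \np-complete if $M\in\mathbf{LDS}$, and \pspace-complete otherwise. The \smp{} of every finite aperiodic monoid is in \polyt, \np-complete, or \pspace-complete.
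\end{clr}

Both results are proved in Section~\ref{sec:semigroups} by reduction to a question about groups. The \emph{ordered Davenport constant} $\Dav(G)$ of a finite group $G$ is the least $m$ such that every sequence of $m$ elements of $G$ has a nonempty subsequence whose product, taken in the given order, is $1$. See \cite{GJM} for recent work on it. In Section~\ref{sec:groups} we prove the following.

\begin{thm}\label{thm:dav}
For every finite group $G$ the function $\Dav(G^n)$ is quasi-polynomial in $n$. If $G$ is solvable, it is bounded by a polynomial.
\end{thm}

The solvable case is an easy consequence of a theorem of Olson \cite{Olson}. The work is in the nonabelian simple groups.

In Section~\ref{sec:algebras} we show that Theorem~\ref{thm:main} has no analogue for general algebras. This answers Steindl's question.

\begin{thm}\label{thm:algebras}
\leavevmode
\begin{enumerate}
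\item Every language in \np{} other than $\emptyset$ and $\{0,1\}^*$ is polynomial-time equivalent to $\smp(S)$ for some finite algebra $S$.
\item For every $j\ge1$ there are finite algebras with $\Sigma_j^p$-complete and with $\Pi_j^p$-complete \smp.
\item From a Turing machine one can compute a finite algebra whose \smp{} is \expt-complete if the machine halts, and in \polyt{} otherwise. So it is undecidable whether a finite algebra has its \smp{} in \polyt.
\end{enumerate}
\end{thm}

If $\polyt\ne\np$, then item (1) and Ladner's theorem \cite{Ladner} give finite algebras with \np-intermediate \smp.

Reductions are polynomial-time many-one reductions, and logarithms have base $2$. We put $[n]:=\{1,\dots,n\}$ and write $a(i)$ for the $i$-th entry of a tuple $a$.

\section{Direct powers of groups}\label{sec:groups}

For a subgroup $H$ and a normal subgroup $N$ of a finite group $G$ we have
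\begin{equation}\label{eq:basic}
\Dav(H)\le\Dav(G)\le|G|\quad\text{and}\quad \Dav(G)\le\Dav(N)\Dav(G/N).
\end{equation}
The bound $|G|$ comes from comparing prefix products. For the last inequality, cut the sequence into blocks of length $\Dav(G/N)$ and take from each block a nonempty subsequence with product in $N$.

\begin{dfn}
Let $X_1,\dots,X_\sigma$ be lists of $\kappa$ elements of $G$, each starting with $1$. Their \emph{random product} is $x_1\cdots x_\sigma$, where the entries $x_j$ of $X_j$ are chosen uniformly and independently.
\end{dfn}

\begin{lma}\label{lma:count}
If $\Dav(G)\le\rho$, then the random product equals $1$ with probability at least $(\sigma\kappa)^{-\rho}$.
\end{lma}

\begin{proof}
Call a choice in $[\kappa]^\sigma$ a solution if its product is $1$. Choosing all first entries gives a solution. Fix any choice, with entries $y_j$, and take a solution, with entries $x_j$, that is closest to it in Hamming distance. Put $p_j:=x_1\cdots x_j$ and $g_j:=p_{j-1}y_jp_j^{-1}$. Replacing $x_j$ by $y_j$ for all $j$ in a set $E$ changes the product to $\prod_{j\in E}g_j$. If the two choices differed in $\rho$ or more places, some nonempty set $E$ of these places would give a closer solution. So every choice is within distance $\rho$ of a solution. A ball of this radius has at most $(\sigma\kappa)^\rho$ elements.
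\end{proof}

Now fix a finite nonabelian simple group $T$. For $i\in U\subseteq[n]$ let $T_i$ denote the $i$-th direct factor of $T^U$.

\begin{dfn}
Let $H\le T^n$. A coordinate $i$ is \emph{full} in $H$ if $H$ projects onto $T$ at $i$. Distinct coordinates $i,j$ are \emph{linked} in $H$ if both are full and $h(i)=1\Leftrightarrow h(j)=1$ for all $h\in H$. A coordinate $i\in U$ is \emph{$U$-isolated} in $H$ if it is full and not linked to any $j\in U$.
\end{dfn}

If the projection of $H$ to $T^U$ contains $T_i$, then clearly $i$ is $U$-isolated. The next lemma is a quantitative converse. Its proof is the commutator argument of Babai and Seress \cite{BS}. Put
\[ L:=|T|^2(4|T|)^{\lceil\log n\rceil}=n^{O(1)}. \]

\begin{lma}\label{lma:short}
If $i$ is $U$-isolated in $H=\gen X$, then every element of $T_i\le T^U$ is the projection of a word of length at most $L$ over $X\cup X^{-1}$.
\end{lma}

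\begin{proof}
This is clear for $U=\{i\}$. Let $j\in U\setminus\{i\}$. The subgroup $\{h(i)\mid h\in H,\ h(j)=1\}$ is normal in $T$. If it were trivial, then $h(j)\mapsto h(i)$ would map a subgroup of $T$ onto $T$, and $i,j$ would be linked. So it is $T$. Hence every value at $i$ is attained by a word of length at most $|T|^2$ that is trivial at $j$.

The commutator of a word trivial on $U_1$ and a word trivial on $U_2$ is trivial on $U_1\cup U_2$. Every element of $T$ is a product of at most $|T|$ commutators. Thus we can double the number of trivial coordinates at the cost of a factor $4|T|$ in length, while still attaining every value at $i$.
\end{proof}

Next we use the standard passage from short words to a spectral gap.

\begin{lma}\label{lma:mix}
Consider a random product in $T^n$, and let $\mu$ be the distribution of its projection to $T^U$. If $i$ is $U$-isolated in $\gen{X_j}$ for at least $K$ indices $j$, then for all $y\in T^U$
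\[ \Bigl|\mu(y)-\frac{\mu(yT_i)}{|T|}\Bigr|\le\eta:=\exp\Bigl(-\frac{K}{8\kappa L^2}\Bigr). \]
\end{lma}

\begin{proof}
Let $R_g$ be the unitary operator on $\ell^2(T^U)$ that sends the point mass $\delta_y$ to $\delta_{yg}$. Let $M_j$ be the average of $R_g$ over the projections $g$ of the entries of $X_j$. Then $\mu=M_\sigma\cdots M_1\delta_1$. Let $\mathcal V$ be the space of functions with sum $0$ on each coset of $T_i$. Since $T_i$ is normal, all $R_g$ preserve $\mathcal V$ and $\mathcal V^\perp$.

Let $j$ be one of the $K$ indices and $f\in\mathcal V$. Define $\Delta\ge0$ by
\[ \Delta^2=\|f\|^2-\|M_jf\|^2=\frac1\kappa\sum_{g\in X_j}\|R_gf-M_jf\|^2. \]
As $1$ occurs in $X_j$, we have $\|R_gf-f\|\le2\sqrt\kappa\Delta$ for all entries $g$ and their inverses. By Lemma~\ref{lma:short}, $\|R_zf-f\|\le2L\sqrt\kappa\Delta$ for all $z\in T_i$. The average of these $R_zf$ is $0$. So $\|f\|\le2L\sqrt\kappa\Delta$, that is,
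\[ \|M_jf\|^2\le\Bigl(1-\frac1{4\kappa L^2}\Bigr)\|f\|^2. \]
The other $M_j$ have norm at most $1$. Hence the component of $\mu$ in $\mathcal V$ has norm at most $\eta$. Its value at $y$ is $\mu(y)-\mu(yT_i)/|T|$.
\end{proof}

We come to the central step. Let $P$ be the direct product of all proper subgroups of $T$.

\begin{lma}\label{lma:rec}
Let $\rho:=\Dav(P^n)$. For large $n$,
\[ \Dav(T^n)\le(n\rho)^{O(\log n)}\,\Dav(T^{\lfloor3n/4\rfloor}). \]
\end{lma}

There are three ways to make a coordinate trivial. In a short interval we can do so for any three quarters of the coordinates. Coordinates with values in proper subgroups can be cancelled using $\rho$ intervals. Isolated coordinates are handled by Lemma~\ref{lma:mix}. The difficulty is that the first two methods may destroy isolation. We apply them until the situation is stable, and show that this never exhausts the first method.

\begin{proof}
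Put
\[ \ell:=\lfloor\log n\rfloor+1,\quad \theta:=\frac1{8\ell},\quad \kappa:=\lceil n\log|T|\rceil+2,\quad K:=n^c\rho,\quad \sigma:=\frac{(\ell+1)K}{\theta}. \]
Here $c$ is an integer, depending only on $T$, such that $n^c\ge8\kappa L^2n^2$ for large $n$. Then $\eta\le\exp(-n^2\rho)$ in Lemma~\ref{lma:mix}. Since $\rho\le|P|^n$, we have $\log(\sigma\kappa)=O(n)$. So for large $n$
\begin{equation}\label{eq:eta}
(n+1)\eta<|T|^{-n}(\sigma\kappa)^{-\rho}.
\end{equation}

Take a sequence in $T^n$ of length $\sigma^{\ell+1}\Dav(T^{\lfloor3n/4\rfloor})$. For a set $x$ of positions let $\pi(x)$ be the ordered product of its terms. We must find $x\ne\emptyset$ with $\pi(x)=1$. Cut the sequence into intervals of length $\Dav(T^{\lfloor3n/4\rfloor})$. Regard them, from left to right, as the leaves of a complete $\sigma$-ary tree. The leaves have height $0$ and the root has height $\ell+1$.

\emph{The data.}
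We maintain a set $Y_w\subseteq[n]$ for each leaf $w$, sets $V_t,Z_t\subseteq[n]$ for $t\in[\ell]$, and a set of \emph{recorded} pairs $(v,i)$ of a node and a coordinate. Initially all these sets are empty. Put $V_0:=[n]$ and $Z:=Z_1\cup\dots\cup Z_\ell$.

The data determine families of sets of positions. For a leaf $w$ let $\cF_w$ consist of the $x\subseteq w$ with $\pi(x)$ trivial on $Y_w$. For a node $v$ of height $t\in[\ell]$ with children $u_1,\dots,u_\sigma$ let
\[ \cF_v:=\{x=x_1\cup\dots\cup x_\sigma\mid x_j\in\cF_{u_j},\ \pi(x)\text{ is trivial on }Z_t\}. \]
Every family contains $\emptyset$. Put $G_v:=\gen{\pi(\cF_v)}$ and, for $t\ge1$, $G_v^+:=\gen{G_{u_1},\dots,G_{u_\sigma}}$. If $Z_t=\emptyset$, then $G_v=G_v^+$. We keep the following true for all $t\in[\ell]$ and all nodes $v$ of height $t$.
\begin{itemize}
\item[(a)] $V_t$ and $Z_t$ are disjoint subsets of $V_{t-1}$. Further $|V_t|\le n/2^t$, and either $Z_t=\emptyset$ or $|Z_t|>n/2^t$.
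\item[(b)] No $i\in V_t$ is full in $G_v$, and no $i\in Z_t$ is full in $G_v^+$.
\item[(c)] If $(v,i)$ is recorded and $i\notin Z$, then $i\in V_{t-1}$ and $G_v$ is trivial at $i$.
\end{itemize}
Enlarging the sets $Y_w$ shrinks all families and so preserves (a)--(c). We apply the next two moves as long as possible.

\emph{Move A.}
Suppose $i\in V_{t-1}\setminus(V_t\cup Z_t)$ is full in $G_v$ for at most a fraction $\theta$ of the nodes $v$ of height $t\in[\ell]$. Add $i$ to $Y_w$ for all leaves $w$ below these nodes, and add $i$ to $V_t$. Then (b) and (c) still hold.

If now $|V_t|>n/2^t$, then $Z_t=\emptyset$, because $|V_{t-1}|\le n/2^{t-1}$. In this case set $Z_t:=V_t$, and then empty $V_t$ and all $V_{t'},Z_{t'}$ with $t'>t$. This restores (a). The families below height $t$ are unchanged, and those at height $t$ shrink. Condition (b) holds at height $t$ since previously $G_v=G_v^+$, and it is vacuous above. Condition (c) persists up to height $t$. It holds above height $t$ since all coordinates recorded there now lie in $Z$.

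\emph{Move B.}
Suppose $i,j\in V_{t-1}$ are linked in $G_v$ for a node $v$ of height $t\in[\ell]$. Call a pair $(w,i')$ of a leaf and a coordinate \emph{covered} if $(v',i')$ is recorded for some ancestor $v'$ of $w$. Exchanging $i$ and $j$ if necessary, assume that below $v$ there are no more uncovered pairs $(w,i)$ than uncovered pairs $(w,j)$. Add $i$ to $Y_w$ for each uncovered $(w,i)$ below $v$, and record $(v,i)$ and $(v,j)$.

We verify (c) for the new records. Before the move $i$ was full in $G_v$. So $i\notin V_t$ by (b). Also $i\notin Z$, because $G_v$ is trivial on $Z_1,\dots,Z_t$ and the later $Z_{t'}$ lie in $V_t$. Consider an earlier record $(v',i)$ with $v'$ of height $t'$. By (c), $G_{v'}$ is trivial at $i$ and $i\in V_{t'-1}$, which forces $t'\le t$. Hence the positions below $v$ split into consecutive intervals, each of which is such a node $v'$ or a leaf $w$ that now has $i\in Y_w$. It follows that the new group $G_v$ is trivial at $i$. It is a subgroup of the old one, so it is trivial at $j$ as well. The same argument shows that $(v,i)$ was not recorded before.

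\emph{Cost of the moves.}
The set $Z$ only grows, and a coordinate leaves $V_t$ only by entering $Z$. By (a), Move~A applies only to coordinates outside $Z$. So it is made at most once for each pair $(i,t)$. Move~B creates a new record each time. Thus the process stops.

Each Move A raises the average of $|Y_w|$ by at most $\theta$, for a total of at most $n\ell\theta=n/8$. Each Move B covers at least twice as many new pairs as it adds elements to the sets $Y_w$. So these moves raise the average by at most $n/2$ in total. In the end the average is at most $5n/8$, and more than $1/6$ of the leaves satisfy $|Y_w|\le3n/4$. Call a node $v$ \emph{alive} if $\cF_v\ne\{\emptyset\}$. By the choice of their length, all these leaves are alive.

\emph{Passing up the tree.}
From now on the data are final. By (a), $V_\ell=\emptyset$. For $i\notin Z$ let $t(i)$ be the least $t$ with $i\notin V_t$. Call a node $v$ with height between $t(i)$ and $\ell$ \emph{$i$-good} if $i$ is $V_{t(i)-1}$-isolated in $G_v$. As neither move applies, more than a fraction $\theta$ of the nodes of height $t(i)$ are $i$-good.

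For every node $u$ other than the root choose a list of $\kappa$ members of $\cF_u$ whose products generate $G_u$. Let it start with $\emptyset$, and let its other entries be nonempty if $u$ is alive. The lists of the children of a node define a random product. We claim that for a node $v$ of height $t\in[\ell]$,
\begin{equation}\label{eq:up}
\text{if $K$ children of $v$ are alive (are $i$-good), then so is $v$.}
\end{equation}
By (b) the projection of $G_v^+$ to $Z_t$ embeds into $P^n$. Since $K\ge\rho$, this proves the claim for alive nodes. For $i$-good nodes put $U:=V_{t(i)-1}$, so that $Z_t\subseteq U\setminus\{i\}$. Let $\mu$ be the distribution of the random product on $T^U$. By Lemma~\ref{lma:count} and \eqref{eq:eta}, some $y\in T^U$ that is trivial on $Z_t$ satisfies
\[ \mu(y)\ge|T|^{-n}(\sigma\kappa)^{-\rho}>2\eta. \]
By Lemma~\ref{lma:mix}, $\mu$ is positive on all of $yT_i$. These elements are trivial on $Z_t$, so they come from members of $\cF_v$. Hence the projection of $G_v$ to $T^U$ contains $T_i$, and \eqref{eq:up} is proved.

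By \eqref{eq:up} the fraction of alive nodes, and that of $i$-good nodes, drops by at most $K/\sigma$ from one height to the next. At height $\ell$ it is therefore at least $\theta-\ell K/\sigma=K/\sigma$. So the root has at least $K$ alive children, and at least $K$ $i$-good children for each $i\notin Z$.

\emph{The root.}
The random product at the root is always trivial on $Z$. List the other coordinates as $i_1,\dots,i_m$ with $t(i_1)\ge\dots\ge t(i_m)$. Then $U_r:=\{i_1,\dots,i_r\}\subseteq V_{t(i_r)-1}$. Let $p_r$ be the probability that the product is trivial on $U_r$. We have $p_0=1$, and Lemma~\ref{lma:mix} gives $p_r\ge p_{r-1}/|T|-\eta$. By \eqref{eq:eta},
\[ p_m\ge|T|^{-n}-n\eta>\eta. \]
The probability that all children contribute the empty set is at most $\kappa^{-K}\le\eta$. Thus some nonempty $x$ has $\pi(x)=1$. Finally, $\sigma^{\ell+1}=(n\rho)^{O(\log n)}$.
\end{proof}

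\begin{proof}[Proof of Theorem~\ref{thm:dav}]
Olson \cite{Olson} proved $\Dav(\mathbb Z_p^n)=n(p-1)+1$ for primes $p$. With \eqref{eq:basic} this settles the solvable case. In general we use induction on $|G|$. By \eqref{eq:basic} we may assume that $G=T$ is nonabelian simple. Then $\rho\le\prod_{H<T}\Dav(H^n)$ is quasi-polynomial by induction. Lemma~\ref{lma:rec} yields
\[ \log\Dav(T^n)\le\log\Dav(T^{\lfloor3n/4\rfloor})+(\log n)^{O(1)}. \]
Iterating this $O(\log n)$ times completes the proof.
\end{proof}

\section{Semigroups}\label{sec:semigroups}

We use the basic facts on Green's relations in finite semigroups, see \cite{Howie}. In particular, $xy\mathrel\cJ x$ implies $xy\mathrel\cR x$, and dually. An element $s$ generates a group iff $s^2\mathrel\cJ s$. A $\cJ$-class that contains a product of two of its elements is regular.

Until the proof of Theorem~\ref{thm:main} we fix $S\in\mathbf{LDS}$ and put $N:=|S|$.

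\begin{lma}\label{lma:glue}
Let $J$ be a regular $\cJ$-class of $S$, let $a,b\in J$, and let $e\in S$ be an idempotent with $ae=a$ and $eb=b$. Then $ab\in J$.
\end{lma}

\begin{proof}
Let $a',b'$ be inverses of $a,b$. Then $f:=ea'a$ and $g:=bb'e$ are idempotents in $J$ with $fe=f$ and $ge=g$. Choose mutually inverse $s,t\in J$ with $st=g$ and $ts=f$. From $s=sf$ and $t=tg$ we get $se=s$ and $te=t$. Since \eqref{eq:star} fails, $s$ generates a group. So $J$ contains $s^2=sfgs=sea'(ab)b'es$, and hence $ab$.
\end{proof}

\begin{dfn}
For nonempty words $w,w'$ write $w'\preceq w$ if either $w'=w$, or both have length at least $N$, they agree in their first $N$ and in their last $N$ letters, and every factor of $w'$ of length $N+1$ is a factor of $w$.
\end{dfn}

This relation is transitive, and $w'\preceq w$ implies $xw'y\preceq xwy$.

\begin{lma}\label{lma:local}
Let $h\colon A^+\to S$ be a homomorphism and $w'\preceq w$. If $h(w)$ is regular, then $h(w')\ge_\cJ h(w)$.
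\end{lma}

\begin{proof}
Let $s:=h(w)$ have $\cJ$-class $J$ and inverse $s'$. If $x$ is a factor of $w$, say $s=ph(x)q$ with $p,q\in S^1$, then $z:=ss'p$ and $y:=qs's$ satisfy
\begin{equation}\label{eq:yz}
y,\ z,\ zh(x),\ h(x)y\in J.
\end{equation}
We may assume $w'=c_1\cdots c_m$ with $m\ge N$. Choose $z$ as in \eqref{eq:yz} for $x=c_1\cdots c_N$. We show by induction that $zh(c_1\cdots c_l)\in J$ for $N\le l\le m$.

Assume this for some $l<m$, and let $u:=c_{l-N+1}\cdots c_l$. Among the $N$ nonempty prefixes of $u$, either two have the same value or one has an idempotent value. In both cases $u=u_1u_2$ with $u_1$ nonempty and $h(u_1)e=h(u_1)$ for some idempotent $e$. Choose $y$ as in \eqref{eq:yz} for the factor $uc_{l+1}$ of $w$. Then
\[ a:=zh(c_1\cdots c_{l-N}u_1)\quad\text{and}\quad b:=eh(u_2c_{l+1})y \]
lie in $J$. By Lemma~\ref{lma:glue} so does $ab=zh(c_1\cdots c_{l+1})y$. Hence $zh(c_1\cdots c_{l+1})\in J$.
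\end{proof}

\begin{thm}\label{thm:length}
Let $S\in\mathbf{LDS}$ have $N$ elements, and let $D$ be the maximum of $\Dav(G^n)$ over the subgroups $G$ of $S$. Then
\[ \lambda_S(n,k)<(k^N+N)\bigl((2n+1)D\bigr)^N. \]
\end{thm}

\begin{proof}
Regard the $k$ generators as an alphabet $A$, and let $h_i\colon A^+\to S$ evaluate words in coordinate $i$. Let $I$ be an ideal of $S$, possibly empty. Call $w,w'$ \emph{$I$-equivalent} if for each $i$ the values $h_i(w),h_i(w')$ are equal or both lie in $I$. Say that $I$ \emph{has bound $\beta$} if for every $w$ there is an $I$-equivalent $w'\preceq w$ of length less than $\beta$.

The ideal $S$ has bound $k^N+N$. Indeed, in a word at least this long some factor of length $N$ starts at two positions, and we may delete the letters from the first of these positions up to just before the second.

We can pass from $S$ to $\emptyset$ through at most $N$ steps, removing one $\cJ$-class from an ideal at each step. So let $I'\subset I$ be ideals such that $J:=I\setminus I'$ is a $\cJ$-class, and let $I$ have bound $\beta$. It suffices to show that $I'$ has bound $(2n+1)D\beta$.

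For $s,s'\in S$ write $s\approx s'$ if $s=s'$, or $s,s'\in I'$, or $J$ is regular and $s,s'$ are $\cH$-related elements of $J$. We claim that
\begin{equation}\label{eq:approx}
\begin{gathered}
\text{for every $w$ there is $w'\preceq w$ of length less than $(2n+1)\beta$}\\
\text{with $h_i(w')\approx h_i(w)$ for all $i\in[n]$.}
\end{gathered}
\end{equation}
We will mark at most two positions of $w$ for each coordinate. Then we obtain $w'$ by replacing each maximal unmarked factor $x$ by an $I$-equivalent $x'\preceq x$ of length less than $\beta$. So $w'\preceq w$ has the required length. If a factor lies between two marks, or between a mark and an end of $w$, and its value under $h_i$ is outside $I$, then the replacement preserves this value.

Fix $h=h_i$ and give the empty word the value $1\notin I$. If $h(w)\notin I$, no mark is needed.

Case $h(w)\in I'$. Let $ua$, with $a\in A$, be the shortest prefix with value in $I'$, and mark $a$. If $h(u)\notin I$, the value of $ua$ is preserved. Otherwise $h(u)\in J$. Let $bv$, with $b\in A$, be the shortest suffix of $u$ with value in $I$, and mark $b$. Then $h(bv)\mathrel\cL h(u)$, so $h(bva)\mathrel\cL h(ua)$. Thus $bva$ has a value in $I'$, and this value is preserved. Either way $h(w')\in I'$.

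Case $h(w)\in J$ with $J$ not regular. Write $w=uav$, where $ua$ is the shortest prefix with value in $I$, and mark $a$. Then $h(v)\notin I$, since otherwise $h(w)$ is a product of two elements of $J$. Hence $h(w')=h(w)$.

Case $h(w)\in J$ with $J$ regular. Mark the last letter of the shortest prefix with value in $I$ and the first letter of the shortest suffix with value in $I$. The values $p,q\in J$ of this prefix and this suffix are preserved. By Lemma~\ref{lma:local}, $h(w')\in J$. So both $h(w)$ and $h(w')$ are $\cR$-related to $p$ and $\cL$-related to $q$. This proves \eqref{eq:approx}.

If $J$ is not regular, we are done. Assume that $J$ is regular with maximal subgroup $G$, and let $w$ have length at least $(2n+1)D\beta$. It remains to find a shorter $I'$-equivalent word that is $\preceq w$. Write $w=w_1\cdots w_D$ with factors of length at least $(2n+1)\beta$, and choose shorter words $w_j'$ by \eqref{eq:approx}. For $E\subseteq[D]$ let $w_E\preceq w$ arise from $w$ by replacing $w_j$ by $w_j'$ for all $j\in E$.

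Again fix $h=h_i$. If $h(w)\notin I$, then $h(w_E)=h(w)$ for all $E$. Suppose $h(w)\in J$, and let $e$ be an idempotent $\cR$-related to $h(w)$. We claim that there are $g_1,\dots,g_D$ in the group $H_e\cong G$ with
\begin{equation}\label{eq:switch}
h(w_E)=\Bigl(\prod_{j\in E}g_j\Bigr)h(w)\quad\text{for all }E\subseteq[D].
\end{equation}
Put $q_j:=h(w_1\cdots w_j)$. If $h(w'_j)=h(w_j)$, let $g_j:=e$. Otherwise these two values are $\cH$-related in $J$. Then $q_j\in J$, so $q_j\mathrel\cL h(w_j)$ and $q_j\mathrel\cR e$. By Green's lemma, $q_{j-1}h(w_j')$ lies in the $\cH$-class of $q_j$, which is $H_eq_j$. Choose $g_j\in H_e$ with $q_{j-1}h(w_j')=g_jq_j$. Applying these equations from left to right gives \eqref{eq:switch}.

Finally suppose $h(w)\in I'$. Then $h(w_E)\in I'$ for all $E$. Otherwise we could apply the previous two cases to $w_E$ and undo the replacements, since $\approx$ is symmetric. This would give $h(w)\notin I'$.

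Collect the elements $g_j$ for all coordinates with $h_i(w)\in J$. They form a sequence of $D$ elements in a power of $G$ with at most $n$ factors. So some $E\ne\emptyset$ makes the product in \eqref{eq:switch} trivial in all these coordinates. The word $w_E$ is shorter than $w$ and $I'$-equivalent to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The length bounds in (2) and (3) follow from Theorems~\ref{thm:length} and~\ref{thm:dav}. A nondeterministic algorithm guesses a product of at most this length and evaluates it.

For (1) take $s,t,e$ as in \eqref{eq:star}. Then $\smp(S)$ is \pspace-complete by \cite[Theorem 1.4]{StPspace}. For the length bound we use a binary counter like the one in that paper. Replacing $t$ by $tst$, we may assume $tst=t$. In $S^2$ let $u:=(s,t)$, $v:=(t,s)$, and $f:=(e,e)$. Then $uvu=u$, $uf=u$, $vf=v$, and $u^2,v^2<_\cJ u$. In $(S^2)^{n+1}$ consider
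\[ a_0:=(u,\dots,u),\qquad a_j:=(u,\dots,u,v,f,\dots,f,vu)\quad\text{for }j\in[n], \]
where $v$ is in position $j$, and the target $b:=(uv,\dots,uv,u)$.

By the last coordinate, a product equal to $b$ starts with $a_0$ and contains it only once. Read the entries $u$ and $uv$ in the first $n$ coordinates as the binary digits $0$ and $1$. Right multiplication by $a_j$ either adds $1$ to this counter or creates an entry strictly $\cJ$-below $u$. Until the counter is full, exactly one $j$ does the former. So $b$ is generated, and it takes $2^n$ factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clr:monoids}]
By \cite[Theorem 1.1]{StPspace}, $\smp(S)$ is \np-hard if there are $r,s,t\in S$ such that $rs=st=s$ and $s$ does not generate a group. With $r=t=1$ this applies to every monoid that is not completely regular. The first statement now follows from Theorem~\ref{thm:main}. A completely regular aperiodic monoid is a band, and the \smp{} of a band is in \polyt{} or \np-complete by \cite{StBands}.
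\end{proof}

\section{General algebras}\label{sec:algebras}

We show that coordinatewise operations can simulate arbitrary polynomial-time operations without making the membership problem any harder.

Let $F$ be a finite set of $r$-ary partial operations on $\{0,1\}^*$, given by Turing machines with polynomial clocks. We require that each operation is defined only on words of a common length and returns a word of that length. Operations of smaller arity are included by adding dummy arguments. The following is a generation problem in the sense of B\"ohler, Gla\ss er, Schwarz, and Wagner \cite{BGSW}.
\dproblem{GEN($F$)}{$X\subseteq\{0,1\}^m$, $y\in\{0,1\}^m$}{Is $y$ in the closure of $X$ under $F$?}

\begin{thm}\label{thm:sim}
From $F$ one can compute a finite algebra $S$ such that $\GEN(F)$ reduces to $\smp(S)$, and $\smp(S)$ reduces to the conjunction of $r$ instances of $\GEN(F)$.
\end{thm}

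The second reduction is the delicate one, since it must handle instances that encode no computation at all. We add operations that allow us to delete every coordinate in which the addressing of the tape goes wrong.

\begin{proof}
\emph{The machine.}
Let $\Sigma:=\{0,1,\square,\vdash,\dashv\}$. Choose a strictly increasing polynomial $p$ that leaves enough space to compute the operations in $F$. For $x\in\{0,1\}^m$ let $\code(x)$ be the word ${\vdash}\,x\,\square\cdots\square\,{\dashv}$ of length $p(m)$.

We construct a deterministic one-tape Turing machine $M$ whose head moves in every step. It has a tape alphabet $\Gamma\supseteq\Sigma\cup\Sigma^r$ and a set of states $Q$, which contains a state $q_f$ for each $f\in F$ and a state $q_*$ without transitions. Start $M$ in $q_f$ on the first cell of a tape with $N$ cells, whose $r$ tracks hold $w_1,\dots,w_r\in\Sigma^N$. A run that leaves the tape fails. We require that $M$ reaches $q_*$ on the last cell iff $w_j=\code(x_j)$ for all $j$ and $f(x_1,\dots,x_r)$ is defined. In that case $M$ has read every cell, has made fewer than $N^d$ steps for a constant $d$, and leaves $\code(f(x_1,\dots,x_r))$ on the tape. To achieve this, $M$ checks the format up to the first $\dashv$, computes $f$, and stops on that cell.

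\emph{The algebra.}
Let $\Pi:=\{\pL,\pH,\pR\}$. A tuple over $\Pi$ is meant to point at a cell, with $\pH$ on that cell, $\pL$ to its left, and $\pR$ to its right. Write $e\to e'$ if $(e,e')$ is one of $(\pL,\pL),(\pH,\pL),(\pR,\pH),(\pR,\pR)$, and use the same notation coordinatewise. Let
\[ C:=Q\times\Pi\times\Pi^d\times\Gamma\times\Sigma^r. \]
The five components store the state, the head, a clock, the tape, and a copy of the input. The universe of $S$ is the disjoint union of $\{\bot\}$, $\{\mathbf0,\mathbf1\}$, $\Pi$, $\Sigma$, and $C$.

We need three partial predicates on $\Pi^2$. The predicate $\tau_\pL(e,e')$ is defined if $e=\pL\Leftrightarrow e'=\pL$, and then it is true iff $e\ne e'$. Define $\tau_\pR$ in the same way with $\pR$. The predicate $\tau_\pH(e,e')$ is defined if $e=e'\ne\pH$, and then it is true.

The operations of $S$ are listed below. They take the value $\bot$ in all cases not mentioned.
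\begin{itemize}
\item All functions $S^2\to\{\mathbf0,\mathbf1\}$.
\item $\operatorname{veto}(x,y):=x$ if $y=\mathbf0$.
\item For each of the three predicates $\tau$ and each $\varphi\colon S^2\to S$,
\[ \operatorname{gate}(e,e',x,y,z):=\begin{cases}x&\text{if $\tau(e,e')$ is false,}\\ \varphi(y,z)&\text{if $\tau(e,e')$ is true.}\end{cases} \]
\item For each $f\in F$, $\operatorname{start}_f(\bar x,e,\bar t):=(q_f,e,\bar t,\bar x,\bar x)$ if $\bar x\in\Sigma^r$, $e\in\{\pH,\pR\}$, and $\bar t\in\Pi^d$.
\item For each $l\in[d]$ and each transition of $M$, say from $q$ reading $\gamma$ to $q'$ writing $\gamma'$,
\[ \operatorname{step}\bigl((q,e,\bar t,a,\bar x),e,e',\bar t'\bigr):=(q',e',\bar t',a',\bar x). \]
Here we require $e\to e'$ for a move to the right and $e'\to e$ for a move to the left. If $e=\pH$, we require $a=\gamma$ and put $a':=\gamma'$. Otherwise $a':=a$. The new clock $\bar t'\in\Pi^d$ must satisfy $t'_j=t_j$ for $j<l$ and $t_l\to t'_l$.
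\item $\operatorname{finish}\bigl((q_*,e,\bar t,a,\bar x)\bigr):=a$ if $e\ne\pR$ and $a\in\Sigma$.
\end{itemize}

\emph{Preprocessing.}
Let $A\subseteq S^n$, $b\in S^n$ be an instance of $\smp(S)$ with $A\ne\emptyset$. Call a tuple \emph{consistent} if it agrees on any two coordinates on which all generators agree. We reject unless $b$ is consistent. The operations of the first kind generate all functions $S^k\to\{\mathbf0,\mathbf1\}$. So $\gen A$ contains all consistent tuples over $\{\mathbf0,\mathbf1\}$.

In particular $\gen A$ contains the tuple $y$ that is $\mathbf1$ where $b$ is $\bot$, and $\mathbf0$ elsewhere. If $x\in\gen A$ agrees with $b$ in the other coordinates, then $\operatorname{veto}(x,y)=b$. Hence we may delete all coordinates with $b(i)=\bot$.

Let $E:=A\cap\Pi^n$. Suppose that for some $e,e'\in E$ a predicate $\tau(e,e')$ is defined in all coordinates and true on a nonempty set $U$. By the gates, the projection of $\gen A$ to $U$ is closed under all binary functions on $S$, and thus under all functions. So some $y\in\gen A$ agrees with $b$ on $U$. If $x\in\gen A$ agrees with $b$ outside $U$, then a gate combines $x$ and $y$ to $b$. Hence we may delete $U$.

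We repeat this as long as possible, updating $E$ each time, and accept if no coordinate is left. Afterwards
\begin{equation}\label{eq:pointers}
\begin{gathered}
\text{every $e\in E$ has an entry $\pH$, and it is determined within $E$}\\
\text{by the positions of its $\pL$'s, and also by those of its $\pR$'s.}
\end{gathered}
\end{equation}
So each $e\in E$ has at most one successor and at most one predecessor in $E$ under $\to$.

\emph{Generated tuples.}
Call a tuple \emph{clean} if it has no entry $\bot$. The target is now clean. Induction on terms shows that $\gen A\cap\Pi^n=E$ and that a veto or gate with a clean result returns its argument $x$. Hence every clean tuple in $\gen A$ is a generator, or lies in $\{\mathbf0,\mathbf1\}^n$, or arises from clean generators by start, step, and finish, with all arguments in $\Pi^n$ taken from $E$.

For $c\in C^n$ let $\Run(c)$ be the set of clean tuples obtained from $c$ by zero or more such steps. By \eqref{eq:pointers}, the tuple to which a step is applied determines the symbol read, the transition, and the new head. So the result is unique except for its clock, which lies in $E^d$. In every step the vector that counts the $\pR$'s in $t_1,\dots,t_d$ decreases lexicographically. Thus there are at most $(n+1)^d$ steps, and $\Run(c)$ can be computed in polynomial time.

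Let $W_0$ consist of $A\cap\Sigma^n$ and all clean tuples $\operatorname{finish}(c')$ with $c'\in\Run(c)$ and $c\in A\cap C^n$. This set can be computed in polynomial time. The set $W:=\gen A\cap\Sigma^n$ is the closure of $W_0$ under \emph{complete runs}, that is, a start followed by steps and a finish.

A complete run needs a chain $e_1\to\dots\to e_N$ in $E$ such that $e_1$ has no $\pL$ and $e_N$ has no $\pR$. By \eqref{eq:pointers} there is at most one such chain. The positions of the $\pH$'s in $e_1,\dots,e_N$ partition $[n]$ into $N$ nonempty \emph{cells}. A step is clean only if the tape is constant on the cell that is read. So a complete run simulates $M$ on $N$ cells. In particular $W=W_0$ unless the chain exists and $N=p(m)$ for some $m$.

In that case, for $x\in\{0,1\}^m$ let $\hat x\in\Sigma^n$ carry the $j$-th letter of $\code(x)$ on the $j$-th cell. By the choice of $M$, a complete run for $f$ has arguments $\hat x_1,\dots,\hat x_r$ and result $\hat y$ with $y=f(x_1,\dots,x_r)$. Conversely each such application of $f$ is realized by a complete run, with the clock counting in base $N$ along the chain. Therefore
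\begin{equation}\label{eq:W}
W=W_0\cup\bigl\{\hat y\bigm|y\text{ is in the closure of }\{x\mid\hat x\in W_0\}\text{ under }F\bigr\}.
\end{equation}
So membership in $W$ reduces to one instance of $\GEN(F)$.

\emph{The reductions.}
Accept if $b\in A$ or $b\in\{\mathbf0,\mathbf1\}^n$. If $b\in\Sigma^n$, test whether $b\in W$. If $b\in C^n$, accept if $b\in\Run(c)$ for some $c\in A\cap C^n$. Failing that, read $b_1,\dots,b_r\in\Sigma^n$ from the last component of $b$. Then $b\in\gen A$ iff $b_1,\dots,b_r\in W$ and $b$ lies in $\Run(c)$ for some clean $c=\operatorname{start}_f(b_1,\dots,b_r,e,\bar t)$ with $f\in F$, $e\in E$, $\bar t\in E^d$. The second condition can be checked in polynomial time. In all other cases reject. This reduces $\smp(S)$ to the conjunction of $r$ instances of $\GEN(F)$.

Conversely let $X\subseteq\{0,1\}^m$, $y$ be an instance of $\GEN(F)$, and put $n:=p(m)$. Take the target $\code(y)$ and as generators the words $\code(x)$ for $x\in X$ and $\pL^{j-1}\pH\pR^{n-j}$ for $j\in[n]$. The preprocessing changes nothing, and by \eqref{eq:W} the two instances have the same answer.
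\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
In each case we describe a set $F$ and apply Theorem~\ref{thm:sim}. In (1) and (2), all objects belonging to a word $x$ are encoded by binary words of one length, polynomial in $|x|$.

(1) Let $B\in\np$ have witnesses $y$ of a fixed polynomial length. We use \emph{seeds} $(x,y)$, \emph{claims} $[x]$, and two unary operations. The first replaces $y$ in a seed by the cyclically next word. The second maps $(x,y)$ to $[x]$ if $y$ is a witness for $x$. Then $x\in B$ iff $(x,0\cdots0)$ generates $[x]$.

In an arbitrary instance, a seed for $x$ is generated iff some seed for $x$ is a generator. A claim $[x]$ that is not a generator is generated iff some seed for $x$ is a generator and $x\in B$. No other new words are generated. So $\GEN(F)$ is equivalent to $B$. Since $r=1$, so is $\smp(S)$.

(2) Take a complete problem for the class in the form $Q_1y_1\cdots Q_jy_j\,R(x,y)$, where $y=y_1\cdots y_j$, the blocks have fixed polynomial length, and $R$ is in \polyt. Regard each bit of $y$ as quantified separately. We use seeds $(x,y)$ with the cyclic operation as before, and claims $[x,u]$ for words $u$ with $|u|\le|y|$. A seed $(x,y)$ yields $[x,y]$ if $R(x,y)$ holds. The claims $[x,u0]$ and $[x,u1]$ together yield $[x,u]$. Either one suffices if the bit after $u$ is existential. A seed for $x$ generates the claim with empty $u$ iff the formula is true. So $\GEN(F)$ is hard for the class.

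In an arbitrary instance, $[x,u]$ is generated iff the formula that quantifies the bits after $u$ is true for the following polynomial-time predicate of $y$: either $R(x,y)$ holds and some seed for $x$ is a generator, or $[x,v]$ is a generator for some prefix $v$ of $y$ that extends $u$. Hence $\GEN(F)$ lies in the class. The class is closed under conjunctions, so it contains $\smp(S)$.

(3) Let $S_0$ be a finite algebra with \expt-complete \smp{} \cite{Kozik}, and encode its elements by binary words of a fixed length. Given a Turing machine, let $F$ consist of the coordinatewise operations of $S_0^n$ for those $n$ such that the machine halts on the empty input within $n$ steps. If the machine never halts, these operations are nowhere defined and $\GEN(F)$ is in \polyt. If it halts, then $\smp(S_0)$ reduces to $\GEN(F)$ by repeating a coordinate. The last statement follows since $\polyt\ne\expt$.
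\end{proof}

\section{Conclusion}

For a finite semigroup, the length of the products needed to generate subpowers is either exponential or at most quasi-polynomial. Condition \eqref{eq:star} decides which, and unless $\pspace\subseteq\nqp$ it also decides \pspace-completeness of the \smp. For general finite algebras no algorithm recognizes even the tractable cases.

We have not proved the full trichotomy proposed in \cite{BKMS}. This paper does not address the boundary between \polyt{} and \np-hardness for semigroups. Moreover, in the presence of nonsolvable subgroups our upper bound is \nqp{} and not \np. By Theorem~\ref{thm:length} and \eqref{eq:basic}, a positive answer to the next question would put the \smp{} of every semigroup in $\mathbf{LDS}$ into \np.

\begin{prm}
Is $\Dav(T^n)$ bounded by a polynomial in $n$ for every finite nonabelian simple group $T$?
\end{prm}

The algebras in Section~\ref{sec:algebras} have many basic operations.

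\begin{prm}
Does Theorem~\ref{thm:algebras} hold for algebras with a single binary operation?
\end{prm}

\end{document}
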